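\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{The Liouville measure determines the free field:\\ a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Sheffield and Sun proved that the Gaussian free field is a measurable
function of its Liouville measure. We give a short proof in which the only input from
the theory of multiplicative chaos is that the measure exists. We recover the field
from a penalised variational problem. By a change of variable, the error is a Lipschitz
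function of the field with an arbitrarily small constant, so the Gaussian Poincar\'e
inequality makes it nearly deterministic. The same argument proves their theorem for
chaos on fractal sets, and removes its hypothesis on harmonic measure.
\end{abstract}

\section{Introduction}

Let $h$ be a zero-boundary Gaussian free field (GFF) on a bounded domain
$D\subset\mathbb C$, with circle averages $h_\eps$. We say that $X$ \emph{determines}
$Y$ if $Y$ is almost surely equal to a measurable function of $X$. Our aim is a simple
proof of the main theorem of Berestycki, Sheffield and Sun.

\begin{theorem}[{\cite[Theorem 1.1]{BSS}}]\label{thm:main}
Let $\gamma\in(0,2)$ and let $g$ be a random continuous function on $D$, which may
depend on $h$ in any way. Then the Liouville measure
$\mu_{h+g}=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma(h+g)_\eps(z)}\,dz$ determines $h+g$.
\end{theorem}

More generally, let $\sigma$ be a finite measure on a compact set $K\subset D$, let
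$\gamma>0$, and assume that
\begin{equation}\label{eq:sub}
 I_s(\sigma):=\iint|x-y|^{-s}\,\sigma(dx)\,\sigma(dy)<\infty
 \qquad\text{for some } s\in(\gamma^2/2,\,2).
\end{equation}
The Gaussian multiplicative chaos of $h$ over $\sigma$ is
\begin{equation}\label{eq:gmc}
 \mu=\lim_{\eps\to0}\exp\Big(\gamma h_\eps-\frac{\gamma^2}2\E h_\eps^2\Big)\,\sigma .
\end{equation}

\begin{theorem}\label{thm:fractal}
Assume \eqref{eq:sub}, and that for some $c,p>0$,
\begin{equation}\tag{P}\label{eq:P}
 \sigma(B(x,r))\ge c\,r^p\qquad\text{for all }x\in K,\ 0<r<1 .
\end{equation}
Then $\mu$ determines the pairing $h(\nu)$ for every measure $\nu$ on $K$ of finite
logarithmic energy. In particular, $\mu$ determines the harmonic extension of $h$ off $K$.
\end{theorem}

The last assertion is \cite[Theorem 1.4]{BSS}, which is proved there under \eqref{eq:P}
and a further hypothesis (Q), a power-law upper bound on the harmonic measure of small
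balls centred on $K$.

\paragraph{Previous proofs.}
The proof in \cite{BSS} compares $\gamma^{-1}\log\mu(B(z,\eps))$ with $h_\eps(z)$, and
estimates the variance and covariance of the difference. It uses the domain Markov
property at every dyadic scale, scaling, bounds on harmonic extensions, and positive and
negative moments of the chaos. In the fractal case the moment bounds have to be proved
afresh, using Kahane's convexity inequality and \cite{GHSS}.

The only other proof I know is due to Vihko \cite{V}. It treats Lebesgue reference measure
in every dimension and includes the critical chaos, which we do not consider. It uses a
mollified form of the same estimator, the scaling properties of $\star$-scale invariant
fields, and the decomposition theorem of \cite{JSW}. Aru and Junnila \cite{AJ} solved
the related problem for imaginary chaos.

\paragraph{What is new.}
We use a different estimator. Write $m(f)=\int f\,dm$ and
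$\|f\|^2=\frac1{2\pi}\int_D|\nabla f|^2$. Fix a probability measure $\rho$ on $K$, against
which we want to test the field. For a finite measure $m$ on $K$ and $\delta>0$, put
\begin{equation}\label{eq:T}
 T_\delta(m)=\inf_{f\in C_c^\infty(D)}
 \Big\{\frac1\gamma\log m(e^{\gamma f})-\rho(f)+\delta\|f\|\Big\}\ \in[-\infty,\infty).
\end{equation}
If $h$ were smooth, $m=e^{\gamma h}\rho$ and $\delta=0$, the infimum would be
$\int h\,d\rho$, by Jensen's inequality. For the GFF the proof has three steps.
\begin{enumerate}
\item Translating $f$ in \eqref{eq:T} shows that $T_\delta(\mu)-h(\rho)$, if finite,
 is a $\delta$-Lipschitz function of $h$.
\item It is finite, by a backward martingale argument.
\item Its variance is therefore at most $\delta^2$, by the Gaussian Poincar\'e inequality.
\end{enumerate}
The argument uses no Markov property, no scaling, no covariance estimate, and no moment
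of the chaos other than its mean. The new contributions are this proof, the reconstruction
formula with its universal error bound (Proposition~\ref{prop}), and the removal of (Q)
in Theorem~\ref{thm:fractal}.

Several of the ideas have older sources. At $\delta=0$, \eqref{eq:T} is the
Donsker--Varadhan formula for relative entropy \cite{DV}, up to a factor $-1/\gamma$.
Infimal convolution with a norm is the classical way to make a function Lipschitz.
Treating the shift rule \eqref{eq:shift} below as the basic property of chaos is Shamov's
point of view \cite{S}. Composing the chaoses of independent fields goes back to Kahane
\cite{K}. Lemma~\ref{lem:cone} is related to the fact that the Liouville measure has full
quasi-support (see \cite{GRV}), which we do not use.

\section{Standard facts}\label{sec:facts}

All measures in Sections~\ref{sec:facts} and~\ref{sec:formula} are finite, nonnegative and
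carried by $K$.

\paragraph{The field and the energy.}
For this paragraph see \cite[Chapter 1]{BP} and \cite{FOT}. Apply the Gram--Schmidt
procedure to a sequence that is dense in $C_c^\infty(D)$ for the $C^1$ norm. This gives
an orthonormal basis $(e_k)$ of $(H_0^1(D),\|\cdot\|)$, and
$h=\sum_k\xi_ke_k$ with $\xi=(\xi_k)$ independent standard Gaussians.
The Green function $G$ of $D$ is nonnegative, and $G(x,y)+\log|x-y|$ extends continuously
to $D\times D$. The energy of a measure $\nu$ is
\[
 \|\nu\|_*^2:=\sum_k\nu(e_k)^2=\iint G\,d\nu\,d\nu\in[0,\infty].
\]
Since $G\ge0$, the inequality $\nu\le\nu'$ implies $\|\nu\|_*\le\|\nu'\|_*$.
We identify a measure $\nu$ of finite energy with the vector $(\nu(e_k))_k\in\ell^2$.
For such measures, $h(\nu)=\sum_k\xi_k\nu(e_k)$ almost surely and in $L^2$, and
\[
 |\nu(f)-\nu'(f)|\le\|\nu-\nu'\|_*\,\|f\|\qquad(f\in C_c^\infty(D)).
\]
By \eqref{eq:sub}, $\sigma$ has finite energy.

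\paragraph{The chaos.}
We use one theorem about chaos, its existence, in the form of \cite[Theorem 1.1]{B}
(see also \cite{K,DS,S}):
\begin{quote}
\emph{Under \eqref{eq:sub} there is a random measure $\mu$ such that \eqref{eq:gmc},
tested against any continuous function, converges in $L^1(\mathbb P)$.
In particular $\E\mu=\sigma$.}
\end{quote}
Let $Z_n=\exp\sum_{k\le n}(\gamma\xi_ke_k-\frac{\gamma^2}2e_k^2)$, a positive continuous
function. Conditioning in \eqref{eq:gmc} gives $\E[\mu\mid\xi_1,\dots,\xi_n]=Z_n\sigma$,
so $Z_n\sigma\to\mu$ weakly, almost surely. We fix the version $\mu=\mu^\xi$ that equals
this limit when it exists and $0$ otherwise. Then for \emph{every} $\xi\in\R^\N$ and every
finitely supported sequence $a$,
\begin{equation}\label{eq:shift}
 \mu^{\xi+a}=e^{\gamma u}\mu^\xi,\qquad\text{where }u=\sum_k a_ke_k .
\end{equation}

\paragraph{The Poincar\'e inequality.}
A $\delta$-Lipschitz function of a standard Gaussian vector in $\R^n$ has variance at most
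$\delta^2$ \cite[Chapter 1]{Bo}. We need the usual extension to $\R^\N$.

\begin{lemma}\label{lem:poincare}
Let $F:\R^\N\to\R$ be Borel, with $|F(x+a)-F(x)|\le\delta\|a\|_{\ell^2}$ for all $x$ and
all finitely supported $a$. Then $F(\xi)\in L^2$ and $\Var F(\xi)\le\delta^2$.
\end{lemma}

\begin{proof}
If $F$ is bounded, apply the finite-dimensional inequality to the $\delta$-Lipschitz
function $\E[F\mid\xi_1,\dots,\xi_n]$ and let $n\to\infty$. In general, truncation and
Fatou's lemma give $\frac12\E(F(\xi)-F(\xi'))^2\le\delta^2$ for an independent copy $\xi'$
of $\xi$. Both claims follow by Fubini's theorem.
\end{proof}

\section{The reconstruction formula}\label{sec:formula}

For a measure $m$, let $\cC(m)$ be the closure in $\ell^2$ of
\[
 \{\nu:\ \|\nu\|_*<\infty,\ \ 0\le\nu\le Cm\text{ for some }C<\infty\}.
\]
This is a closed convex cone, so it is weakly closed. Therefore:
\begin{equation}\label{eq:closed}
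 \text{if }\nu_n\in\cC(m),\ \ \sup_n\|\nu_n\|_*<\infty\ \text{ and }\
 \nu_n(e_k)\to\nu(e_k)\text{ for all }k,\ \text{ then }\nu\in\cC(m).
\end{equation}
Let $\rho$ be a probability measure of finite energy and define $T_\delta$ by
\eqref{eq:T}. As an infimum of weakly continuous functions of $m$, it is upper
semicontinuous, hence Borel. The first lemma is deterministic.

\begin{lemma}\label{lem:det}
\textup{(a)} If $\rho\in\cC(m)$, then $T_\delta(m)$ is finite for every $\delta>0$.

\textup{(b)} If $T_\delta(m)$ is finite, then for all $g\in C(K)$ and $u\in C_c^\infty(D)$,
\[
 \big|T_\delta(e^{\gamma g}m)-T_\delta(m)-\rho(g)\big|\le\delta\|u\|+2\sup_K|g-u| .
\]
\end{lemma}

\begin{proof}
(a) Choose $\nu\le Cm$ with $\|\nu-\rho\|_*\le\delta$. The total mass is continuous for
$\|\cdot\|_*$ (test against a function equal to $1$ on $K$), so by normalising a closer
approximation we may take $\nu$ to be a probability measure. By Jensen's inequality, for
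every $f\in C_c^\infty(D)$,
\[
 \frac1\gamma\log m(e^{\gamma f})+\frac{\log C}\gamma
 \ \ge\ \frac1\gamma\log\nu(e^{\gamma f})\ \ge\ \nu(f)\ \ge\ \rho(f)-\delta\|f\| .
\]
Thus $T_\delta(m)\ge-\gamma^{-1}\log C$.

(b) Replacing $f$ by $f-u$ in \eqref{eq:T} gives
\[
 T_\delta(e^{\gamma u}m)=\rho(u)+\inf_f
 \Big\{\frac1\gamma\log m(e^{\gamma f})-\rho(f)+\delta\|f-u\|\Big\}.
\]
By the triangle inequality, this infimum is within $\delta\|u\|$ of $T_\delta(m)$.
Replacing $u$ by $g$ changes each of $T_\delta(e^{\gamma u}m)$ and $\rho(u)$ by at most
$\sup_K|g-u|$.
\end{proof}

The second lemma checks the hypothesis of (a) for $m=\mu$. Averaging $\mu$ over
$\xi_1,\dots,\xi_n$ only multiplies it by a bounded function, and these averages tend to
$\sigma$. To apply \eqref{eq:closed} we also need a bound on the energy, which a damping
factor and one integration by parts provide.

\begin{lemma}\label{lem:cone}
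If $\rho\in\cC(\sigma)$, then almost surely $\rho\in\cC(\mu)$.
\end{lemma}

\begin{proof}
The vector $\rho$ is the limit of a deterministic sequence of positive multiples of
measures $w\sigma$, with $w$ Borel and $0\le w\le1$. So it suffices to fix such a $w$ and
show that $w\sigma\in\cC(\mu)$ almost surely.

Choose $\beta>0$ such that $\tilde\gamma:=\sqrt{\gamma^2+\beta^2}<\sqrt{2s}$, and let
$h'=\sum_k\xi_k'e_k$ be an independent copy of $h$. Let $\tilde\mu$ be the chaos over
$\sigma$, with parameter $\tilde\gamma$, of the GFF $(\gamma h+\beta h')/\tilde\gamma$,
and let $W=\tilde\mu(K)$. We have $\E[\tilde\mu\mid\xi]=\mu$, because this holds for the
approximations in \eqref{eq:gmc} and they converge in $L^1$.

Let $\E_n$ denote integration over $\xi_1,\dots,\xi_n$ and all of $\xi'$, that is,
conditional expectation given $(\xi_k)_{k>n}$. For $t>0$ define the measures
\[
 \nu_{n,t}=\E_n\big[e^{-tW}\tilde\mu\big],\qquad
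 \sigma_t=\E\big[e^{-tW}\tilde\mu\big].
\]

\emph{Domination.} By \eqref{eq:shift}, $Z_n^{-1}\mu$ does not depend on
$\xi_1,\dots,\xi_n$. Also $\E_nZ_n=1$ pointwise. Hence, almost surely,
\[
 \nu_{n,t}\le\E_n\tilde\mu=\E_n\mu=Z_n^{-1}\mu\le\big(\max_KZ_n^{-1}\big)\,\mu .
\]

\emph{Energy.} By \eqref{eq:shift} for $\tilde\mu$, the function $e^{-tW}$ is smooth in
$\xi_k'$, with derivative $-\beta t\,e^{-tW}\tilde\mu(e_k)$. This derivative is bounded by
$\beta\sup|e_k|$. Gaussian integration by parts in the single variable $\xi_k'$ gives
\[
 \beta t\,\nu_{n,t}(e_k)=-\E_n\big[\xi_k'\,e^{-tW}\big].
\]
The $\xi_k'$ are orthonormal under $\E_n$ and $0\le e^{-tW}\le1$. Bessel's inequality
therefore yields $\|\nu_{n,t}\|_*\le1/(\beta t)$.

\emph{Limits.} It follows that $w\nu_{n,t}\in\cC(\mu)$ and
$\|w\nu_{n,t}\|_*\le1/(\beta t)$ for all $n$. By backward martingale convergence and
Kolmogorov's zero--one law, $\nu_{n,t}(we_k)\to\sigma_t(we_k)$ almost surely for every
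$k$. By \eqref{eq:closed}, $w\sigma_t\in\cC(\mu)$ almost surely.
Now let $t\to0$ along a sequence. Since $w\sigma_t\le\E\tilde\mu=\sigma$, we have
$\|w\sigma_t\|_*\le\|\sigma\|_*$, and $\sigma_t(we_k)\to\sigma(we_k)$ by dominated
convergence. By \eqref{eq:closed} again, $w\sigma\in\cC(\mu)$ almost surely.
\end{proof}

\begin{proposition}\label{prop}
Assume \eqref{eq:sub}, and let $\rho\in\cC(\sigma)$ be a probability measure. For every
$\delta>0$ we have $T_\delta(\mu)\in L^2$ and
\begin{equation}\label{eq:var}
 \Var\big(T_\delta(\mu)-h(\rho)\big)\le\delta^2 .
\end{equation}
Let $c_j=\E\,T_{1/j}(\mu)$. Almost surely, simultaneously for all $g\in C(K)$,
\begin{equation}\label{eq:rec}
 h(\rho)+\rho(g)=\lim_{j\to\infty}\big(T_{1/j}(e^{\gamma g}\mu)-c_j\big).
\end{equation}
In particular, $e^{\gamma g}\mu$ determines $h(\rho)+\rho(g)$ for any random continuous $g$.
\end{proposition}

\begin{proof}
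Let $\Omega_0$ be the set of $\xi$ for which $T_\delta(\mu^\xi)$ is finite and
$\sum_k\xi_k\rho(e_k)$ converges. It has probability one by Lemmas~\ref{lem:det}(a)
and~\ref{lem:cone}. Put
\[
 F(\xi)=T_\delta(\mu^\xi)-\sum_k\xi_k\rho(e_k)\quad\text{on }\Omega_0,
 \qquad F=0\quad\text{elsewhere}.
\]
Let $a$ be finitely supported. Apply \eqref{eq:shift} and Lemma~\ref{lem:det}(b) with
$g=u=\sum_ka_ke_k$. They show that $\Omega_0$ is invariant under $\xi\mapsto\xi\pm a$ and
that
\[
 |F(\xi+a)-F(\xi)|\le\delta\|u\|=\delta\|a\|_{\ell^2}.
\]
Lemma~\ref{lem:poincare} now gives $T_\delta(\mu)\in L^2$ and \eqref{eq:var}.

Since $\E h(\rho)=0$, we get
$\sum_j\E\big(T_{1/j}(\mu)-c_j-h(\rho)\big)^2\le\sum_jj^{-2}<\infty$. So \eqref{eq:rec}
holds almost surely for $g=0$. On that event, Lemma~\ref{lem:det}(b) gives, for every
$g\in C(K)$,
\[
 \limsup_{j\to\infty}\big|T_{1/j}(e^{\gamma g}\mu)-T_{1/j}(\mu)-\rho(g)\big|
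 \le2\inf_{u\in C_c^\infty(D)}\sup_K|g-u|=0 .\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi\in C_c^\infty(D)$ be a probability density and let $K=\supp\phi$. For $z\in K$
and small $\eps$ we have $\E h_\eps(z)^2=\log(1/\eps)+b(z)$, where the continuous function
$b$ is the value of $G(x,y)+\log|x-y|$ on the diagonal. Take
\[
 \rho=\phi\,dz,\qquad\sigma=e^{\gamma^2b/2}\phi\,dz .
\]
Then \eqref{eq:sub} holds because $\gamma<2$, and $\rho\in\cC(\sigma)$ because
$\rho\le C\sigma$. Since $g_\eps\to g$ uniformly on $K$, we have
$\phi\,\mu_{h+g}=e^{\gamma g}\mu$. By Proposition~\ref{prop}, almost surely
\[
 (h+g,\phi)=\lim_{j\to\infty}\big(T_{1/j}(\phi\,\mu_{h+g})-c_j\big),
\]
and the $c_j$ are deterministic. Every test function is a linear combination of two such
densities, and countably many test functions generate the $\sigma$-algebra on
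distributions. Hence $\mu_{h+g}$ determines $h+g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractal}]
By Proposition~\ref{prop}, the first assertion follows once we show that every probability
measure $\rho$ on $K$ of finite energy lies in $\cC(\sigma)$. For $x\in K$ and $0<r<1/2$,
let $\sigma_{x,r}$ be the restriction of $\sigma$ to $B(x,r)$, normalised to have mass one.
Put
\[
 \rho_r=\int\sigma_{x,r}\,\rho(dx).
\]
By \eqref{eq:P}, $\rho_r\le c^{-1}r^{-p}\sigma$, so $\rho_r\in\cC(\sigma)$. By uniform
continuity of $e_k$, $\rho_r(e_k)\to\rho(e_k)$ as $r\to0$. In view of \eqref{eq:closed},
it remains to bound $\|\rho_r\|_*$.

Below, $C$ denotes constants independent of $x$, $y$ and $r$. Recall that
$|G(x,y)+\log|x-y||\le C$ on $K\times K$. Jensen's inequality and \eqref{eq:P} give
\[
 \|\sigma_{x,r}\|_*^2\le C+\frac1s\log I_s(\sigma_{x,r})
 \le C+\frac1s\log\frac{I_s(\sigma)}{c^2r^{2p}}\le C\log\frac1r .
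\]
We claim that, for all $x,y\in K$,
\begin{equation}\label{eq:mutual}
 \iint G\,d\sigma_{x,r}\,d\sigma_{y,r}\le C\big(1+G(x,y)\big).
\end{equation}
If $|x-y|\le4r$, then by Cauchy--Schwarz the left side is at most
$C\log(1/r)\le C\log(4/|x-y|)$. If $|x-y|>4r$, the two balls are at distance at least
$|x-y|/2$, so the left side is at most $C+\log(2/|x-y|)$. This proves \eqref{eq:mutual}.
Integrating it against $\rho\otimes\rho$ gives $\|\rho_r\|_*^2\le C(1+\|\rho\|_*^2)$, as
required.

Finally, recall how the harmonic extension $h^{\mathrm{har}}$ of $h$ off $K$ acts on a test
function $\phi\ge0$. Let $\omega_z$ be the hitting distribution of $K$ for Brownian motion
started at $z$ and killed on leaving $D$, and let $\nu_\phi=\int\omega_z\,\phi(z)\,dz$.
Then $(h^{\mathrm{har}},\phi)=h(\nu_\phi)$. The measure $\nu_\phi$ is the balayage of
$\phi\,dz$ onto $K$. Its Green potential is at most that of $\phi\,dz$, so its energy is at
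most that of $\phi\,dz$, which is finite. Thus $\mu$ determines $(h^{\mathrm{har}},\phi)$
for every $\phi$, and hence determines $h^{\mathrm{har}}$.
\end{proof}

\end{document}
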